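\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}

\newcommand\fg{{\mathfrak g}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fc{{\mathfrak c}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fu{{\mathfrak u}}
\newcommand\fz{{\mathfrak z}}
\newcommand\CC{{\mathcal C}}
\newcommand\bk{\Bbbk}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title{On the equidimensionality of commuting varieties of
nilradicals of Borel subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $B$ be a Borel subgroup of a connected reductive group in
characteristic zero, and let $\fu$ be the Lie algebra of its unipotent
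radical. Goodwin and R\"ohrle showed that if $\fu$ consists of finitely
many $B$-orbits, then the commuting variety $\CC(\fu)$ is
equidimensional, with one irreducible component for each distinguished
orbit. Their proof goes case by case. We give a short uniform proof, by
counting the equations that define $\CC(\fu)$.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Throughout, $\bk$ is an algebraically closed field of characteristic
zero and $G$ is a connected reductive group over $\bk$ with Lie algebra
$\fg$. The pairs of commuting elements of $\fg$ form an irreducible
variety, by a theorem of Richardson \cite{richardson}. For pairs of
commuting nilpotent elements, Premet \cite{premet} obtained an
equidimensional variety whose components are indexed by the
distinguished nilpotent orbits.

This note concerns the counterpart of Premet's theorem for a Borel
subgroup $B$ of $G$. Let $\fb$, $\fu$ and $\fz$ be the Lie algebras of
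$B$, of the unipotent radical of $B$, and of the centre of $G$. Put
$$
\CC(\fu) = \{(x,y) \in \fu \times \fu \mid [x,y] = 0\}.
$$
An element $e \in \fu$, with centralizers $\fc_\fb(e)$ in $\fb$ and
$\fc_\fu(e)$ in $\fu$, determines the closed subvariety
$$
\CC(e) = \overline{B \cdot (\{e\} \times \fc_\fu(e))}
$$
of $\CC(\fu)$, where $B$ acts by the adjoint action on both factors. We
call $e$, and its $B$-orbit, \emph{distinguished} if
$\fc_\fb(e) = \fz \oplus \fc_\fu(e)$.

Our aim is a new proof of the following theorem of Goodwin and R\"ohrle
\cite[Theorem~1.1]{GR}.

\begin{thm}
\label{t:main}
Assume that $\fu$ is a finite union of $B$-orbits, and let
$e_1,\dots,e_r$ represent the distinguished ones. Then
$\CC(e_1),\dots,\CC(e_r)$ are pairwise distinct and are precisely the
irreducible components of $\CC(\fu)$. Each of them has dimension
$\dim B - \dim \fz$.
\end{thm}

For semisimple $G$ we have $\fz = 0$, and this is exactly the statement
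in \cite{GR}. There $\fz$ is omitted from the dimension and from the
definition preceding the theorem, but it is needed when the centre has
positive dimension: for $G = \GL_2(\bk)$ we have $\CC(\fu) = \bk^2$ and
$\dim B = 3$. The dimension in the form above appears in
\cite{farnsteiner}.

The difficulty in the theorem is to show that $\CC(e)$ is not a
component when $e$ is not distinguished. The proof in \cite{GR} starts
from the classification of B\"urgstein--Hesselink \cite{BH} and Kashin
\cite{kashin}, which leaves the simple types $A_1,\dots,A_4$ and $B_2$,
and from lists of the orbits in these types. Most orbits are excluded
by an adaptation of Premet's method, and the rest by explicit
degenerations of matrices. Farnsteiner \cite{farnsteiner} extended the
theorem to good characteristic; his criteria for excluding an orbit
also rest on degenerations and on an action of $\GL_2(\bk)$, see
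\cite[\S2.1]{farnsteiner}.

We exclude all of these orbits at once. A commutator of elements of
$\fu$ has no component in a simple root space. This leaves so few
equations for $\CC(\fu)$ that, by Krull's height theorem, every
component has dimension at least $\dim B - \dim \fz$. If $e$ is not
distinguished, then $\CC(e)$ has smaller dimension than this. No
classification, list of orbits or degeneration is needed.

Both ingredients have precedents. The formula for $\dim \CC(e)$ is in
\cite[\S2]{GR}. For $G = \SL_n(\bk)$, the lower bound was obtained by
the same count of equations by Basili
\cite[Proposition~1(ii)]{basili}. Goddard and Goodwin, building on work
of Keeton \cite{keeton}, use a bound of this kind to discard small
strata in the commuting variety of a parabolic subalgebra, see
\cite[Lemma~5.3 and the proof of Theorem~1.1]{GG}. Our contribution is
the observation that for $\fu$ the two estimates meet, in every type,
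and that this proves Theorem~\ref{t:main}.

Section~\ref{s:general} contains the two estimates, and they are
combined in Section~\ref{s:finite}.

\section{Generalities about dimensions of commuting varieties}
\label{s:general}

In this section $P$ is any connected linear algebraic group over $\bk$,
with Lie algebra $\fp$, and $\fu$ is the Lie algebra of a closed normal
subgroup of $P$. We define $\CC(\fu)$ and $\CC(e)$ as in the
introduction, with $P$ in place of $B$.

We begin with the lower bound.

\begin{lem}
\label{l:lower}
Every irreducible component of $\CC(\fu)$ has dimension at least
$$
2\dim \fu - \dim [\fu,\fu].
$$
\end{lem}

\begin{proof}
Krull's height theorem \cite[Theorem~10.2]{eisenbud} says that every
irreducible component of the common zero set of $m$ polynomials on
$\bk^N$ has dimension at least $N - m$. Apply it to the space
$\fu \times \fu$ and to the coordinates of $[x,y]$ with respect to a
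basis of $[\fu,\fu]$.
\end{proof}

The second lemma is standard, cf.\ \cite[\S2]{GR}; we include its
proof.

\begin{lem}
\label{l:orbit}
Let $e, e' \in \fu$.
\begin{itemize}
\item[(i)] $\CC(e)$ is irreducible of dimension
$\dim P - \dim \fc_\fp(e) + \dim \fc_\fu(e)$.
\item[(ii)] $\CC(e) = \CC(e')$ if and only if
$P \cdot e = P \cdot e'$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\pi : \CC(\fu) \to \fu$ be the first projection. Then
$$
P \cdot (\{e\} \times \fc_\fu(e)) = \pi^{-1}(P \cdot e).
$$
This set is irreducible, being an image of $P \times \fc_\fu(e)$. It is
locally closed, because the orbit $P \cdot e$ is, and so it is open and
dense in $\CC(e)$. It maps onto $P \cdot e$ with all fibres isomorphic
to $\fc_\fu(e)$, whence
$\dim \CC(e) = \dim P \cdot e + \dim \fc_\fu(e)$. In characteristic
zero the stabilizer of $e$ in $P$ has Lie algebra $\fc_\fp(e)$
\cite[Theorem~13.2]{humphreys}, so
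$\dim P \cdot e = \dim P - \dim \fc_\fp(e)$. This gives (i).

If $\CC(e) = \CC(e')$, then the dense open subsets
$\pi^{-1}(P \cdot e)$ and $\pi^{-1}(P \cdot e')$ of this variety meet,
so $P \cdot e = P \cdot e'$. The converse is clear from the displayed
equality.
\end{proof}

\section{The case of finitely many $B$-orbits}
\label{s:finite}

We return to the notation of the introduction and take $P = B$. Fix a
maximal torus $T$ of $B$, and let $\Phi^+$ be the set of roots of $T$
in $\fu$, with simple roots $\Pi$ and root spaces $\fg_\alpha$. Since
$\dim T = \dim \fz + |\Pi|$, we may put
$$
n = \dim B - \dim \fz = \dim \fu + |\Pi|.
$$

\begin{proof}[Proof of Theorem~\ref{t:main}]
A sum of two positive roots is never a simple root, so
$[\fu,\fu] \subseteq \bigoplus_{\alpha \in \Phi^+ \setminus \Pi}
\fg_\alpha$. Thus $\dim [\fu,\fu] \le \dim \fu - |\Pi|$, and
Lemma~\ref{l:lower} gives
\begin{equation}
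\label{e:lower}
\dim X \ge n \quad \text{for every irreducible component $X$ of
$\CC(\fu)$.}
\end{equation}
For every $e \in \fu$ we have
$\fz \oplus \fc_\fu(e) \subseteq \fc_\fb(e)$, so
Lemma~\ref{l:orbit}(i) gives
\begin{equation}
\label{e:upper}
\dim \CC(e) \le n, \quad \text{with equality if and only if $e$ is
distinguished.}
\end{equation}

A point $(x,y)$ of $\CC(\fu)$ lies in $\CC(x)$, and $\CC(x)$ depends
only on the orbit of $x$. As there are finitely many orbits, $\CC(\fu)$
is a finite union of irreducible closed sets $\CC(e)$. Hence each
irreducible component of $\CC(\fu)$ equals some $\CC(e)$. By
\eqref{e:lower} and \eqref{e:upper}, it has dimension $n$ and $e$ is
distinguished, so it is one of $\CC(e_1),\dots,\CC(e_r)$. Conversely,
each $\CC(e_i)$ is closed and irreducible of dimension
$n = \dim \CC(\fu)$, so it is a component. The $\CC(e_i)$ are pairwise
distinct by Lemma~\ref{l:orbit}(ii).
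\end{proof}

We close with some by-products of the argument.

\begin{rem}
Under the hypothesis of Theorem~\ref{t:main}, the
$\dim \fu - |\Pi|$ coordinates of $[x,y]$ in the non-simple root spaces
cut out a subscheme of $\fu \times \fu$ of codimension
$2\dim \fu - n = \dim \fu - |\Pi|$. So the commuting scheme of $\fu$ is
a complete intersection. For the groups of unitriangular matrices of
size at most $5$, the corresponding statement is in \cite{li}.
\end{rem}

\begin{rem}
The characteristic of $\bk$ was used only to know that the stabilizer
of $e$ in $B$ has Lie algebra $\fc_\fb(e)$. By \cite[Theorem~1.2]{GG},
this also holds when the characteristic is a pretty good prime for $G$,
in the sense recalled there. The proof therefore applies unchanged to
such primes, a case covered by \cite{farnsteiner}.
\end{rem}

\begin{rem}
The estimates \eqref{e:lower} and \eqref{e:upper} do not depend on the
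number of orbits. So for every $G$, no component of $\CC(\fu)$ has
dimension less than $n$, and $\CC(e)$ can be a component only if $e$ is
distinguished. When there are infinitely many orbits, families of
orbits give rise to larger components, see \cite[\S4]{GR}.
\end{rem}

\end{document}
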